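# One-loop quantum state of relic gravitons in pure gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the contribution of graviton and ghost loops to the late-time no-boundary wave function in Einstein gravity with a positive cosmological constant. All modes are kept in the loop. For a squashed three-sphere the determinant is obtained at arbitrary squashing, as a sum over hypergeometric functions. Its expansion gives the correction of order $\lambda/m_{Pl}^2$ to the Gaussian width of every graviton mode, including the finite part. This correction is independent of frequency and contains no undetermined state parameter.

## 1. Introduction

During inflation the ratio of $\lambda=H^2$ to $m_{Pl}^2=1/G$ is small, so the wave function of the Universe can be expanded in it. The first term beyond quantum field theory on a fixed background [1] was applied to relic gravitons by Rosales [2]. He found that the plateau of their spectrum is multiplied by $\epsilon(\omega)=1+O(\lambda/m_{Pl}^2)$, with a coefficient proportional to an undetermined constant $g_1$. Later Born–Oppenheimer calculations gave definite coefficients [3]. Like Ref. [2], they couple free gravitons to the homogeneous background alone and omit graviton self-interactions, which enter at the same order.

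Outside this truncation, finite corrections to the tensor spectrum are known for matter loops [4]. For graviton loops, the logarithmic term is known [5,6], and the self-energy has been computed in a fixed gauge [7]. The interacting no-boundary state is known at tree level [8]. The one-loop cubic coefficient of pure gravity in anti-de Sitter space has recently been obtained [9].

Here we compute the graviton and ghost determinants on a family of Einstein metrics that describes one graviton mode nonlinearly. Symmetry then fixes the Gaussian and cubic terms for all modes. To our knowledge, the formula at arbitrary squashing, Eq. (25), and the finite correction to the spectrum, Eq. (32), are new. We claim no priority for the cubic term.

We work at the usual level of one-loop field theory, using the standard short-distance and near-boundary expansions without error estimates.

## 2. Semiclassical wave function on a squashed three-sphere

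We consider the branch of the no-boundary state [10] connected to the round saddle. At late times it is defined, up to local phases, by continuing the Dirichlet path integral on asymptotically hyperbolic Einstein metrics of radius $L$ to $L^2=-1/\lambda$ [11]. Thus $\Psi=\exp[-I_{\rm cl}-\Gamma+O(G)]$.

Set $L=1$. In de Donder gauge, with the trace mode rotated [5],

$$\Gamma=\tfrac12\ln\det\Delta\big|_{\rm symmetric\ tensors}-\ln\det\Delta\big|_{\rm vectors},\qquad \Delta=\Delta_L+6, \tag{1}$$

where $\Delta_L$ is the Lichnerowicz Laplacian. We define $\ln\det=-\zeta'(0)-\zeta(0)\ln\mu^2$. Volume integrals are finite parts in a Fefferman–Graham coordinate $r$.

The functional $\Gamma$ is parity even and depends only on the conformal class of the boundary metric. Its Taylor coefficients in the boundary perturbation $d_{ij}$ therefore obey the Ward identities of stress tensor correlators. In three dimensions these allow no linear term, one quadratic structure and two cubic ones [12]. Hence

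$$\Gamma=\Gamma(0)+C_2\int W^2+C_3\int W^3+O(d^4). \tag{2}$$

Here $W^3=W_{ab}{}^{cd}W_{cd}{}^{ef}W_{ef}{}^{ab}$, spheres have positive curvature, and the integrals are over the Einstein filling.

Following Ref. [13], we determine the constants on the squashed sphere $\sigma_1^2+\sigma_2^2+(1+\alpha)\sigma_3^2$. Put

$$\tau=1+\alpha=\frac1{1+\varepsilon},\qquad P=1+\varepsilon x,\qquad Q=1+\varepsilon x^2,$$

with $\varepsilon>-1$ and $0\le x<1$. The filling is Pedersen's metric [14], $d\rho^2+a^2(\sigma_1^2+\sigma_2^2)+c^2\sigma_3^2$, where

$$d\rho=\sqrt{\frac{P}{xQ}}\,\frac{dx}{1-x},\qquad a^2=\frac{4xP}{(1-x)^2},\qquad c^2=\frac{4xQ}{P(1-x)^2}. \tag{3}$$

With $y=(1-x)/P$, its Weyl tensor is $W^-=0$ and $W^+={\rm diag}(-w,-w,2w)$, where $w=\varepsilon y^3$. The volume element is $16\pi^2\tau^2(1-y)y^{-4}dy$. One finds

$$I_{\rm cl}=\frac{\pi L^2}{2G}(1-\alpha^2),\qquad \int W^2=32\pi^2\alpha^2,\qquad \int W^3=-\frac{128\pi^2}{7}\frac{\alpha^3}{1+\alpha}. \tag{4}$$

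## 3. Quantum gravity corrections

**Separation into sectors.** Let $\gamma_\theta$ be the rotation by $\theta$ along the $\sigma_3$ circle, which has period $2\pi$. This isometry fixes only the origin. Define

$$\Gamma_\theta=-\frac12\int_0^\infty\frac{dt}{t}\Big[{\rm Str}\,\gamma_\theta e^{-t\Delta}\Big]_0^\varepsilon=\frac12\sum_{J,q}n\,e^{2iq\theta}\,r_{Jq}. \tag{5}$$

Here Str is the trace on symmetric tensors minus twice that on vectors, and the bracket subtracts the value at $\varepsilon=0$. The labels are the $SU(2)$ spin $J$, with $n=2J+1$, and the $U(1)$ charge $q$. The quantity $r_{Jq}$ is the corresponding combination of logarithms of radial determinants. We sum first over $q$ and then, in Abel's sense, over $n$.

For $\theta\neq0$ no further regulator is needed. The small-$t$ contribution of the fixed point is independent of $\varepsilon$, and the displacement grows without bound towards the boundary.

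After a factor $(a^2c)^{1/2}$ is absorbed in the fields, each radial operator is $-\partial_\rho^2$ plus a matrix potential. Near the origin it is diagonal in the spin $K$ of the second $SU(2)$ of flat space, with regular solutions normalized as $\rho^{2K+3/2}$. Let $\mathcal J$ be the determinant of the coefficients of their exponential growth at infinity. The Gelfand–Yaglom formula [15] states that $\ln\det$ and $\ln\mathcal J$ have the same variation.

**Reduction to two chiral operators.** We pair spectra by Dirac operators, as is customary on self-dual spaces [16]. Label bundles by their spins $(j_+,j_-)$. Since $W^-=0$, the Dirac operator twisted by a bundle with $j_+\le\frac12$ satisfies

$$D^2=\Delta_L-\tfrac32+2j_+(j_++1)+2j_-(j_-+1). \tag{6}$$

In each sector its chiral part is $D=\partial_\rho+\mathcal W$. Let $g$ and $\tilde g$ be the Green functions of $D^\dagger D$ and $DD^\dagger$, shifted by the same constant. From $Dg=\tilde gD$, the variations of their $\ln\det$ differ by $-[{\rm tr}\,\delta\mathcal W(g+\tilde g)]_0^\infty$. This vanishes, because $\delta\mathcal W\to0$ at both ends.

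Twisting by $(\frac12,1)$, $(0,\frac32)$ and $(0,\frac12)$ thus gives the following equalities of relative determinants:

$$(1,1)+(0,1)\simeq(\tfrac12,\tfrac32)+(\tfrac12,\tfrac12),\qquad (\tfrac12,\tfrac32)\simeq(0,2)+(0,1),\qquad (\tfrac12,\tfrac12)\simeq(0,1)+(0,0).$$

Therefore $(1,1)+(0,0)-2(\frac12,\frac12)\simeq(0,2)-(0,1)$. Writing $\Delta_j$ for $\Delta$ on $(0,j)$, we have

$$r_{Jq}=\big[\ln\mathcal J'(\Delta_2)-\ln\mathcal J(\Delta_1)\big]_0^\varepsilon . \tag{7}$$

If $\Delta_2$ has a zero mode, the prime means the derivative with respect to a constant shift of $\Delta_2$. Otherwise it is omitted.

For the twist $(0,\frac32)$, Eq. (6) reads $D^2=\Delta$. Restricting $D$ to $(0,2)$ and $(0,1)$ defines operators $D_0$ and $D_1^\dagger$ with

$$D_1D_0=0,\qquad \Delta_2=D_0^\dagger D_0,\qquad \Delta_1=D_1D_1^\dagger.$$

In radial form,

$$D_0\psi=(\mathcal A\psi,\mathcal C\psi),\qquad D_1^\dagger\chi=(\mathcal C^\dagger\chi,-\mathcal B^\dagger\chi).$$

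At infinity, $\mathcal A\to\partial_\rho+\frac32$, $\mathcal B\to\partial_\rho+\frac52$, and the algebraic constraint behaves as $\mathcal C\simeq e^{-\rho}\mathcal C_\infty$.

The equation $D_0\psi=0$ is the massless spin-two equation. Let $L_i$ and $T_i$ be the orbital and spin generators. The tangential covariant derivatives are

$$\frac{2i}{a}\Big(L_{1,2}+\frac{\sqrt Q\,T_{1,2}}{1-x}\Big),\qquad \frac{2i}{c}\Big(L_3+\frac{T_3}{1-x}\Big).$$

Write the component with $T_3=m$ and $L_3=q-m$ as $(a^2c)^{1/2}(1/x-1)^3\binom{4}{2+m}^{1/2}f_m$. Then, for $-2\le m\le1$,

$$xf_m'-k_mf_m+\frac{\ell_m}{\sqrt Q}f_{m+1}=0,\qquad xf_{m+1}'+k_{m+1}f_{m+1}+\frac{\ell_m}{\sqrt Q}f_m=0, \tag{8}$$

where $k_m=(qP-m)/Q$ and $\ell_m^2=(J+q-m)(J-q+m+1)$. The constraint is the difference of the two equations containing $f_m'$. It is tridiagonal, with upper entries proportional to $\ell_m/a$.

**The determinant of each sector.** The sign of $q$ is immaterial, so take $q\ge0$. Suppose first that $q\le J-2$. The regular solutions of $\Delta_2\psi=0$ are $\psi_K$ with $|K-J|\le2$, and those of $\Delta_1\chi=0$ are $\chi_K$ with $|K-J|\le1$. We choose $\psi_{J-2}$ to be the normalizable solution $\psi_0$ of Eq. (8), and call the singular solution $\psi_s$. A superscript $\infty$ denotes the coefficient of the leading exponential.

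Both $D_0\psi_K$ and $D_1^\dagger\chi_K$ are annihilated by $D_0^\dagger$ and $D_1$. This first-order system has one regular solution for each $K=J-1,\dots,J+2$. In flat space $D_0\psi_K\ne0$ for these $K$, while $D_1^\dagger\chi_K\neq0$ unless $J+K=1$.

Changing $\mathcal J$ only by a constant factor, we may therefore choose $D_0\psi_K=D_1^\dagger\chi_K$ for $|K-J|\le1$. Then $3\psi_K^\infty=\mathcal C_\infty^\dagger\chi_K^\infty$. These three columns span the orthogonal complement of $\ker\mathcal C_\infty$, and that kernel is spanned by $\psi_0^\infty$ and $\psi_s^\infty$.

The remaining columns come from $\psi_{J+2}$ and from the derivative $\dot\psi$ of $\psi_0$ with respect to the shift. The products $\psi_0\cdot\mathcal A\psi_{J+2}$ and $\psi_s\cdot\mathcal A\psi_{J+2}$ are independent of $\rho$. At the origin the first vanishes, and the second is a nonzero number independent of $\varepsilon$. Green's identity gives $3\psi_0^\infty\cdot\dot\psi^\infty=\|\psi_0\|^2$. Hence

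$$\frac{\mathcal J'(\Delta_2)}{\mathcal J(\Delta_1)}\propto\|\psi_0\|^2\,\frac{\det(\mathcal C_\infty\mathcal C_\infty^\dagger)^{1/2}}{|\psi_0^\infty\wedge\psi_s^\infty|}. \tag{9}$$

The last quotient equals a maximal minor of $\mathcal C_\infty$ divided by the complementary minor of the kernel basis. The columns $m=0,1,2$ of $\mathcal C$ give a triangular minor proportional to $a^{-3}$. By Eq. (8), the Wronskian of $(f_{-2},f_{-1})$ is proportional to $x/\sqrt Q$. With $\delta=\ln(1+\varepsilon)$ we obtain

$$r_{Jq}=\ln\mathcal N_{Jq}-2\delta,\qquad \mathcal N_{Jq}=\|\psi_0\|^2\big/\|\psi_0\|^2_{\varepsilon=0}. \tag{10}$$

Next let $m_0=q-J\in\{-1,0,1,2\}$, with $q+J\ge2$. Only the components $m\ge m_0$ exist, and there is no zero mode. The kernel of $\mathcal C$ is spanned by $\psi_s$, whose lowest component is $f_{m_0}=x^{-J}\exp[-\int_0^x(k_{m_0}-J)dx/x]$. The same argument gives

$$r_{Jq}=q\varphi-\tfrac12(J+3-m_0)\delta+(\tfrac12-m_0)\xi, \tag{11}$$

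where $\varphi=\sqrt\varepsilon\arctan\sqrt\varepsilon$ and $e^\xi=\lim_{x\to1}(1-x)e^\rho/4$.

To reach the remaining sectors, $q+J\le1$, continue Eq. (11) in $J$ at fixed $m_0$. The determinants stay analytic because every $K\geq0$. At the desired value $\ell_{q+J}$ vanishes. The system then splits into the one we want and one of the previous type, with $J\to-J-1$ and $m_0\to q+J+1$. Subtraction gives $r_{Jq}=n(\xi-\delta)$.

No sector determinant vanishes for $\varepsilon>-1$. The operators in Eq. (1), which are positive at $\varepsilon=0$, therefore remain positive.

For $n\ge4$, the terms containing $\varphi$, $\delta$ and $\xi$ sum over $q$ to $b_1(\theta)\sin n\theta+b_2(\theta)\,n\cos n\theta$. This tends to $4n(\varphi-\delta)$ as $\theta\to0$, and direct addition gives the same limit for $n=1,2,3$. The Abel sums of $n\sin n\theta$ and $n^2\cos n\theta$ vanish. Consequently

$$\Gamma_\theta=\frac12\sum_{J\ge2}\ \sum_{|q|\le J-2}n\,e^{2iq\theta}\ln\mathcal N_{Jq}+o(1). \tag{12}$$

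**The norm.** Put $b^2=-\varepsilon$, $z=2bx/(1+bx)$, $h=J+1$ and $\kappa=J-1$. Eliminating $f_{m+1}$ from Eq. (8) gives a hypergeometric equation. Its regular solution is

$$f_m\propto z^h(1-z)^{(q-m-qb)/2}F(h+q-m,h-qb;2h;z).$$

Equation (8) also fixes the relative normalizations. After Euler's transformation of one factor,

$$f_m^2\propto\Gamma(h+q-m)\Gamma(h-q+m)\Big(\frac z{2b}\Big)^{2h}F(h+q-m,h-qb;2h;z)\,F(h-q+m,h+qb;2h;z). \tag{13}$$

The norm is proportional to $\int_0^1dx\,P(1-x)^2x^{-5}\sum_m\binom4{2+m}f_m^2$.

Expand both series and consider a term of total degree $p$. Vandermonde's identity performs the sum over $m$. It replaces $h\pm(q-m)$ by $\kappa\pm q$ and supplies a factor $(2\kappa+p)_4$. With $z_0=2b/(1+b)$, the integral over $x$ supplies

$$\frac{2(1+b)^{-2\kappa}z_0^p\,[\,n+p-b(2\kappa+p)\,]}{(2\kappa+p)_4}.$$

The Pochhammer symbols cancel, and

$$\mathcal N_{Jq}=\frac{n-2\kappa b+(1-b)z\partial_z}{n(1+b)^{2\kappa}}\;F(\kappa+q,h-qb;2h;z)\,F(\kappa-q,h+qb;2h;z)\Big|_{z=z_0}. \tag{14}$$

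**Removal of the rotation.** We now relate $\Gamma_\theta$ to $\Gamma$ by point splitting [17]. Let $2s$ be the geodesic distance between a point and its image, and $U$ the holonomy. Away from the boundary, the density of $\Gamma_\theta$ differs from that of $\Gamma$ by

$$-\frac1{32\pi^2}\Big\{\Delta_{\rm VM}^{1/2}\,{\rm Str}\,U\Big(\frac1{s^4}+\frac{\mathsf a_1}{s^2}\Big)-2(\ln\mu s+\gamma_E)\,{\rm Str}\,\mathsf a_2\Big\}+o(1). \tag{15}$$

Here $\Delta_{\rm VM}$ is the Van Vleck determinant and the $\mathsf a_i$ are the DeWitt coefficients.

The geodesic lies in the totally geodesic surface spanned by $\rho$ and the circle. With $Y=1/y$ we have $c^2=4\tau^2V$, where $V=(Y-1)(Y+\varepsilon/Y)$. Label the geodesic by the value $Y$ at its midpoint. Clairaut's relation gives $\ddot Y=V'/2$ along it, so

$$Y(s)=Y+\frac{V's^2}{4}+\frac{V'V''s^4}{96}+\dots,\qquad \theta=\frac{\Theta}{\tau\sqrt V},\qquad \Theta=\int_0^s\frac{V\,ds'}{V(Y(s'))}. \tag{16}$$

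The holonomy is $U=\exp i(\phi_+T_3^++\phi_-T_3^-)$, with

$$\phi_\pm=2\sqrt V\int_0^s\frac{M_\pm}{V}\Big|_{Y(s')}ds',\qquad M_+=Y+\frac{\varepsilon}{Y^2},\qquad M_-=Y-1. \tag{17}$$

The supertraces of $1$, $(T_3^\pm)^2$, $(T_3^\pm)^4$ and $(T_3^+T_3^-)^2$ are $2$, $4$, $11/2$ and $7/2$.

Apart from terms that drop out of the trace,

$$\mathsf a_1=2(T^+)^2+2(T^-)^2-8-2w\big[3(T_3^+)^2-(T^+)^2\big]+s^2\Big[\frac{2w^2-1}{15}+\frac13\Omega_{3i}\Omega_{3i}\Big].$$

The bundle curvature $\Omega$ satisfies ${\rm Str}\,\Omega_{3i}\Omega_{3i}=-24(1+w^2)$. To the required order,

$$\begin{aligned}\Delta_{\rm VM}^{1/2}&=1-s^2+\Big(\frac{19}{30}+\frac{w^2}{15}\Big)s^4,\qquad {\rm Str}\,\mathsf a_2=\frac{424w^2-1142}{15},\\ {\rm Str}\,U\mathsf a_1&=32-s^2\Big[\frac{122+116w^2}{15}+\frac{(20-24w)M_+^2+20M_-^2}{V}\Big].\end{aligned} \tag{18}$$

Extracting the $\theta^0$ term amounts to taking a residue, which may be computed in $s$. The volume form times $d\theta/\theta$ becomes $16\pi^2\tau^2\,\mathsf m\,dY\,ds/\Theta$, where $\mathsf m=\partial_Y[Y(s)^3/3-Y(s)^2/2]$. Define

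$$\mathcal R={\rm Res}_{s=0}\ \frac{\mathsf m}{\Theta}\,\Delta_{\rm VM}^{1/2}\,{\rm Str}\,U(s^{-4}+\mathsf a_1s^{-2}).$$

We omit the $s^4$ term of $\mathsf m$. It is a total derivative whose integral is a combination of $(1+\varepsilon)^2$ and $\varepsilon$, and both cancel from Eq. (25) below.

Put $\bar y=1-y$ and $Z=1+\varepsilon y^2$, so that $V=\bar yZ/y^2$ and $yV'=yZ+2\bar y$. Substitution gives

$$y^2\mathcal R=p_0+\varepsilon p_1+\varepsilon^2\Big(\frac{851y^8}{360\bar y}+\frac{799y^7}{30}-\frac{38\bar yy^6}{5}\Big)+\frac{\bar y^2}{Z}\Big(\frac{214y}9-\frac{211}5\Big)+\frac{1192\,\bar y^3}{45Z^2}. \tag{19}$$

The functions $p_0$ and $p_1$ do not depend on $\varepsilon$. We need only that $p_1=O(y^4)$, that the pole at $y=1$ is $\frac{851}{360}(1+\varepsilon)^2/\bar y$, and that

$$y^2\mathcal R\big|_{\varepsilon=0}=\frac{851y^4}{360\bar y}-\frac{11y^2}{36}-\frac{431\bar y}{45}. \tag{20}$$

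Now define

$$\mathcal I(\varepsilon)={\rm FP}\int_0^1\frac{dy}{y^4}\big[y^2\mathcal R-\bar y\,{\rm Str}\,\mathsf a_2\,\ln V\big]. \tag{21}$$

The finite part drops powers and logarithms of $v=Y-\frac12$ at the boundary, and the logarithm of $Y-1$ at the origin. Integrate Eq. (15) over $v<v_0$. Apart from power divergences and terms independent of $\varepsilon$, the result is

$$\tau^2\Big[\frac{424\varepsilon^2-1142}{180}(\ln\mu\tau\theta+\gamma_E)-\frac{\mathcal I}{2}+\frac{571}{45}\varepsilon\ln v_0\Big]+\frac{851}{720}\delta. \tag{22}$$

The last term arises because the cutoff at the origin must lie at the same geodesic distance for all $\varepsilon$, while $Y-1\simeq(1+\varepsilon)x$ there.

It remains to treat $v>v_0$. This region is controlled by the expansion $g_{(0)}+r^2g_{(2)}+r^3g_{(3)}+\dots$ of the metric and by the Killing vector $X$, which we normalize to constant length on the boundary. By scaling, only local boundary scalars of weight three can leave a finite term. Terms of lower weight cancel the powers of $v_0$, and nonlocal terms decay because the operators are positive.

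All intrinsic scalars are polynomials in the twist of $X$, of weight one, and the base curvature, of weight two. Those of weight three are parity odd and cannot occur in Eq. (1). Since $g_{(3)}$ is traceless, only $\int g_{(3)}(X,X)/|X|^2\propto\varepsilon\tau^2$ remains. The outer region therefore contributes

$$\varepsilon\tau^2\,[\beta_1+\beta_2\ln(\tau\theta v_0)], \tag{23}$$

with $\beta_1$ and $\beta_2$ independent of $\varepsilon$. The change of cutoff variable from $r$ to $v$ is absorbed in $\beta_1$. Cancellation of $\ln v_0$ gives $\beta_2=-571/45$. The absence of a linear term in Eq. (2) fixes $\beta_1$.

Let $\mathfrak S[f]$ be the sum $\sum_{J\ge2}\sum_{|q|\le J-2}e^{2iq\theta}f$ in the limit $\theta\to0$, with power divergences dropped and $\ln\theta$ kept. Collecting Eqs. (12), (22) and (23), define

$$\begin{aligned}\mathcal G(\varepsilon)={}&\tfrac12(1+\varepsilon)^2\,\mathfrak S[n\ln\mathcal N]-\tfrac{87}{10}\varepsilon^2(\ln\mu\theta+\gamma_E)+\tfrac12\big[\mathcal I(\varepsilon)-(1+\varepsilon)^2\mathcal I(0)\big]\\&+\Big[\frac{424\varepsilon^2-2284\varepsilon-1142}{180}-\frac{851}{720}(1+\varepsilon)^2\Big]\ln(1+\varepsilon).\end{aligned} \tag{24}$$

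The one-loop correction to the state at any squashing is then

$$\boxed{\ \Gamma(\varepsilon)=\Gamma(0)+\frac{\mathcal G(\varepsilon)-\varepsilon\,\mathcal G'(0)}{(1+\varepsilon)^2}\ } \tag{25}$$

**Expansion.** Equations (19)–(21) give

$$\mathcal I=-\frac{4039}{360}+\varepsilon\,\mathcal I'(0)-\frac{4967}{480}\varepsilon^2+\frac{563}{1350}\varepsilon^3+\dots \tag{26}$$

To expand Eq. (14), set $\Phi_q=(1+bx)^{-\kappa-q}F(\kappa+q,h-qb;2h;z)$. Euler's integral gives

$$\Phi_q=\sum_p\frac{(\kappa+q)_p\,m_p\,x^p}{p!},\qquad m_0=1,\qquad m_{p+1}=\varepsilon\,\frac{2qm_p-pm_{p-1}}{n+1+p}.$$

In this notation $n\mathcal N=[n+2\kappa\varepsilon+(1+\varepsilon)x\partial_x]\Phi_q\Phi_{-q}$ at $x=1$.

Write $n\ln\mathcal N=\sum_i\varepsilon^i\mathcal L_i$ and $u=q^2$. Then $\mathcal L_1=3u-n^2/4+2n-15/4$. The polynomial parts of $\mathcal L_2$ and $\mathcal L_3$ are

$$\frac{3n^2}{32}-n+\frac{45}{16}-\frac u4,\qquad -\frac{5n^2}{96}+\frac{2n}3-\frac{75}{32}+\frac u8 .$$

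Their pole coefficients follow, with $\Pi=(u-\frac94)(u-\frac{25}4)$. A star denotes minus the sum of the other simple-pole entries in the same column.

| Pole | $\mathcal L_2$ | $\mathcal L_3$ |
|---|---|---|
| $n^{-1}$ | $-\frac92(u-\frac54)^2$ | $-(u-\frac54)(\frac{185}8u^2-\frac{1069}{16}u+\frac{3105}{128})$ |
| $(n+1)^{-1}$ | $\frac43u(1+2u)$ | $u(\frac{122}{15}u^2+14u-\frac{452}{15})$ |
| $(n+2)^{-1}$ | $\star$ | $\star$ |
| $(n+3)^{-1}$ | $0$ | $u(\frac25u^2-6u+\frac{148}5)$ |
| $(n+4)^{-1}$ | $0$ | $-\frac1{120}(u^3-\frac{95}4u^2+\frac{3739}{16}u+\frac{7875}{64})$ |
| $n^{-2}$ | $0$ | $9(u-\frac54)^3$ |
| $(n+1)^{-2}$ | $4u(u-4)$ | $8u(u-4)(3u-4)$ |
| $(n+2)^{-2}$ | $\frac12\Pi$ | $\frac12\Pi\,(11u-\frac{19}4)$ |

With $\nu=n-4$, the sum over $q$ is $\sin\nu\theta/\sin\theta$, and $u$ acts as $-\partial_\theta^2/4$. Thus $\mathfrak S$ takes the values $\frac1{12}$, $\frac13$, $\frac{469}{360}$ and $-\frac1{480}$ on $1$, $n$, $n^2$ and $u$. For the poles we use

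$$\sum_{\nu\ge1}\frac{\sin\nu\theta}{\nu+p}=\frac{\pi-\theta}2\cos p\theta+\sin p\theta\,\ln\Big(2\sin\frac\theta2\Big)+\sum_{i=1}^p\frac{\sin(p-i)\theta}{i}.$$

This gives

$$\mathfrak S\Big[\frac{u^i}{\nu+p}\Big]=S_i(p)\Big[\ln\theta+\psi(p)+\gamma_E+\frac1{2p}\Big]-o_i(p). \tag{27}$$

Here $\psi(p)$ is the digamma function, $S_i(p)$ is the polynomial $\sum_{|q|\le(p-1)/2}q^{2i}$, and

$$o_0=p,\qquad o_1=\frac{4p^3+5p}{144},\qquad o_2=\frac{24p^5+90p^3-269p}{9600},$$

$$o_3=\frac{360p^7+2730p^5-23891p^3+34171p}{1128960}.$$

Double poles follow by applying $-\partial_p$. We find $\mathfrak S\mathcal L_1=1/45$ and

$$\begin{aligned}\mathfrak S\mathcal L_2&=\tfrac{87}5\ln\theta+\tfrac{91}{3840}+\tfrac{151}4+\big(2\pi^2-\tfrac{203}{12}\big)-\tfrac{489053}{57600},\\ \mathfrak S\mathcal L_3&=-\tfrac{174}5\ln\theta-\tfrac{89}{2160}-\tfrac{1193}{14}-\big(4\pi^2-\tfrac{203}6\big)+\tfrac{58241}{4200}.\end{aligned} \tag{28}$$

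The four constants in each line come, in order, from the polynomial part, the bracket in Eq. (27), its derivative, and the $o_i$. Inserting Eqs. (26) and (28) in Eq. (25) and restoring $L$, we obtain

$$\Gamma=\Gamma(0)+\Gamma_2\alpha^2+\frac{\alpha^3}{3780}+O(\alpha^4),\qquad \Gamma_2=\pi^2-\frac{2789}{600}-\frac{87}{10}(\ln\mu L+\gamma_E). \tag{29}$$

**Checks.**

1. The logarithms of $\theta$ in Eq. (28) come from the mode sum alone. They cancel those in Eq. (24) at both orders, and their coefficient reproduces the divergence of Ref. [5].

2. The same steps apply with spin $2$ replaced by $0$ or $1$. They describe, respectively, a Dirichlet and Neumann pair of conformal scalars, and a Maxwell field. The results are $\Gamma_2=-(\ln\mu L+\gamma_E)/30-67/1800$ and $\Gamma_2=-(\ln\mu L+\gamma_E)/5-13/200$. These fields can also be treated by a conformal map to a flat half-space. There the flat-space form factors [18] contribute the rational terms $-61/900$ and $-31/150$, and the integrated anomaly contributes $11/360$ and $17/120$. Both totals agree.

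3. The term $W^3$ has no supersymmetric completion, so its coefficient should cancel within each supermultiplet. The graviton should then give the same cubic term as the scalar pair. The calculation for that pair also gives $1/3780$.

## 4. The spectrum of relic gravitons

Equations (2), (4) and (29) give $C_2=\Gamma_2/32\pi^2$ and $C_3=-1/69120\pi^2$. Under $L^2\to-1/\lambda$, the imaginary part of $\ln L$ contributes only a phase. Through cubic order in the gravitons,

$$\ln|\Psi|^2={\rm const}-\frac1{32\pi^2}\Big(\frac{\pi m_{Pl}^2}{\lambda}+2\Gamma_2\Big)\int W^2+\frac1{34560\pi^2}\int W^3. \tag{30}$$

The integrals are over the filling of unit radius, and $\Gamma_2$ is now evaluated at $L=\lambda^{-1/2}$.

On a flat boundary the linearized filling is $(1+kr)e^{-kr}d_{ij}(\mathbf k)$. Its Weyl tensor is $W^\pm=-k^3r^3e^{-kr}d^\pm$, where $d^\pm$ are the two helicities. To quadratic order, therefore,

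$$\int W^2=\int\frac{d^3k}{(2\pi)^3}\,k^3|d_{ij}|^2.$$

We define the spectrum by the width of the Gaussian in Eq. (30). Summed over polarizations, it is

$$\mathcal P_T=\frac{16\lambda}{\pi m_{Pl}^2}\,\epsilon, \tag{31}$$

where, to first order in $\lambda/m_{Pl}^2$,

$$\boxed{\ \epsilon=1+\frac{\lambda}{\pi m_{Pl}^2}\Big[\frac{87}{5}\Big(\ln\frac{\mu}{\sqrt\lambda}+\gamma_E\Big)+\frac{2789}{300}-2\pi^2\Big]\ } \tag{32}$$

The couplings are renormalized at the scale $\mu$, with curvature-squared couplings set to zero there. At $\mu=\sqrt\lambda$ the bracket equals $-0.399$.

Modes that are outside the horizon when inflation ends keep their amplitude until they re-enter. Hence Eq. (32) is also the factor multiplying the relic plateau, and it replaces $\epsilon(\omega)$ of Ref. [2]. The constant $g_1$ of that paper multiplies a term linear in the graviton amplitude, which Eq. (2) excludes. The same equation excludes from the Gaussian kernel the scale-dependent terms found in the homogeneous truncation [3].

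The last term of Eq. (30) changes the shape of the state:

$$-\frac1{36\pi^2}\int\prod_{i=1}^3\frac{d^3k_i}{(2\pi)^3}\,(2\pi)^3\delta\Big(\sum_i\mathbf k_i\Big)\frac{(k_1k_2k_3)^3}{(k_1+k_2+k_3)^6}\sum_\pm{\rm tr}\,\big(d^\pm_{\mathbf k_1}d^\pm_{\mathbf k_2}d^\pm_{\mathbf k_3}\big). \tag{33}$$

It is the de Sitter counterpart of the coefficient studied in Ref. [9].

## 5. Concluding remarks

We have determined the Gaussian and cubic terms of the one-loop graviton state for all modes. For the homogeneous biaxial mode, Eq. (25) gives the dependence on the amplitude to all orders.

The constant in Eq. (32) refers to the zeta-function scheme, as any one-loop amplitude must refer to some scheme. On Einstein metrics, a change of scheme only shifts $1/G\lambda$ and the topological coupling. By Eq. (4), every term of Eq. (25) beyond $\alpha^2$ is therefore independent of the scheme. Of these terms we have evaluated only the cubic one.

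Our results concern the state. An expectation value such as $\langle d_{ij}d_{kl}\rangle$ receives further contributions of the same order from averaging over the classical non-Gaussian terms of $|\Psi|^2$. These depend on the coordinates chosen on the final slice, and we have not computed them.

Finally, inflation requires $\lambda/m_{Pl}^2\lesssim10^{-9}$. The correction to the Gaussian spectrum then has no feature at any frequency, and it lies far below foreseeable sensitivity.
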